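\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}

\title{Self-induced systems and recognizability on compact alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Durand, Ormes and Petite characterized the self-induced minimal Cantor systems as the subshifts of primitive, aperiodic, recognizable substitutions on compact zero-dimensional alphabets. They left open whether recognizability follows from the other two hypotheses. We answer this question for every alphabet.
On a countable alphabet, a primitive aperiodic substitution is always recognizable on a dense $G_\delta$ set, and it is recognizable everywhere if and only if it is one-to-one on its subshift.
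This is sharp in two ways. Every infinite alphabet carries a primitive aperiodic substitution whose subshift is not self-induced, and every uncountable alphabet carries one which is recognizable at no point.
\end{abstract}

\maketitle

\section{Introduction}

In the 1990's B. Moss\'e proved that a primitive aperiodic substitution on a finite alphabet is recognizable: each sequence of its subshift can be desubstituted in exactly one way \cite{M1,M2}. As a consequence the subshift is self-induced, that is, conjugate to its first return map to a proper clopen set.
Durand, Ormes and Petite obtained a converse by allowing the alphabet to be any compact zero-dimensional metric space. Their main theorem says that a minimal Cantor system is self-induced if and only if it is conjugate to the subshift of a primitive, aperiodic and recognizable substitution on such an alphabet \cite{DOP}. They took recognizability as a separate axiom, and left open whether Moss\'e's theorem remains true in this setting.

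\medskip

Moss\'e's theorem has been extended to non-primitive substitutions \cite{BKM,BPR}, to sequences of morphisms \cite{BSTY} and to hierarchical pattern spaces \cite{W1}. These results assume finite alphabets or finite local complexity. On discrete countable alphabets, the models of \cite{F,BJS} rest on the assumption that the substitution is left determined, which is stronger than recognizability.
Substitutions on compact alphabets were studied systematically by Ma\~nibo, Rust and Walton \cite{MRW}. Recently Walton \cite{W2} showed that, already on $\mathbb N\cup\{\infty\}$, a primitive substitution $\sigma$ need not be uniquely ergodic and the ratios $|\sigma^n(a)|/|\sigma^n(b)|$ need not be bounded. So the two ingredients of the classical proof, finiteness and comparable lengths, are both missing on countable alphabets.

\medskip

In this paper we determine how much of the recognizability hypothesis of \cite{DOP} is needed. On a countable alphabet we show that it can be replaced by injectivity of the substitution, on its subshift or on its language. Without any injectivity, the subshift is still an almost one-to-one factor of a self-induced system (Theorem \ref{th:main}).
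More precisely, call a substitution \emph{almost recognizable} if some sequence has a unique desubstitution. A dense $G_\delta$ set of sequences then has one. For an alphabet $K$ we prove the following (Theorem \ref{th:alphabets}).
\begin{itemize}
\item All primitive aperiodic substitutions on $K$ generate self-induced systems if and only if $K$ is finite.
\item They are all almost recognizable if and only if $K$ is countable.
\item Those of constant length are all almost recognizable if and only if $K$ has an isolated point.
\end{itemize}

Section \ref{sec:prelim} contains the definitions and the basic properties of almost recognizability.
The positive results are proved in Section \ref{sec:positive}. We produce many desubstitutions of one sequence and deduce a period from them, a strategy found for finite alphabets in \cite{DM,BKM,BSTY}. In the countable case, the pigeonhole principle is replaced by a stationary measure on a space of trees of desubstitutions.

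In Section \ref{sec:notSI} we construct primitive substitutions whose subshifts are not self-induced, and in Section \ref{sec:nowhere} primitive substitutions which are nowhere recognizable. The last section gathers the results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dynamical systems}

A \emph{system} $(X,T)$ is a homeomorphism $T$ of a compact metric space $X$. Suppose it is minimal and $X$ is a Cantor set. For a nonempty clopen set $U$ we write $T_U$ for the first return map to $U$. The system is \emph{self-induced} if it is conjugate to $(U,T_U)$ for some clopen set $U\neq X$.
A factor map between minimal systems is \emph{almost one-to-one} if it satisfies the conditions of the following standard lemma.

\begin{lemma}\label{lem:a11}
For a factor map $p:(Y,T)\to(Z,T')$ between minimal systems, the following are equivalent.
\begin{enumerate}
\item Some fibre of $p$ is a singleton.
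\item There are fibres of arbitrarily small diameter.
\item Every nonempty open subset of $Y$ contains a fibre.
\item The fibres are singletons over a dense $G_\delta$ subset of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (4) implies (1), and (1) implies (2). Assume (2) and let $V\subset Y$ be open and nonempty. The sets $T^nV$ cover $Y$. By the Lebesgue number lemma one of them contains a fibre, hence so does $V$.
Assume (3) and let $\epsilon>0$. The set of points whose fibre has diameter less than $\epsilon$ is open. It meets each nonempty open set $W$, by (3) applied to a small open subset of $p^{-1}(W)$. Baire's theorem gives (4).
\end{proof}

\subsection{Generalized substitutions}

We follow \cite[Section 5]{DOP}. An \emph{alphabet space} is a compact zero-dimensional metric space $(K,d)$ with at least two points. Finite sets count as countable.
We use the following classical facts (see \cite{Ke}). Each nonempty closed subset of $K$ is a retract of $K$. If $K$ has no isolated point, it is a Cantor set. If $K$ is uncountable it contains a Cantor set, so it contains a copy of every alphabet space and maps continuously onto every nonempty compact metric space.

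Let $K^+$ be the topological disjoint union of the spaces $K^n$, $n\ge1$, and let $S$ be the shift on $K^\Z$. Positions in words are numbered from $0$, and $x[I]$ is the subword of $x$ indexed by the interval $I$.
A \emph{substitution} is a continuous map $\sigma:K\to K^+$. It acts on $K^+$ and on $K^\Z$ by concatenation, the word $\sigma(x_0)$ starting at position $0$ of $\sigma(x)$. We set $L=\max_b|\sigma(b)|$.

The language $\mathcal L(\sigma)$ is the closure of the set of subwords of the words $\sigma^n(b)$. The subshift $X_\sigma$ consists of the sequences whose subwords all lie in $\mathcal L(\sigma)$. The substitution is \emph{primitive} if, for each nonempty open set $V\subset K$ and all large $n$, every word $\sigma^n(b)$ has a letter in $V$. It is \emph{aperiodic} if $X_\sigma$ has no periodic point.

For primitive $\sigma$ the following facts are known \cite[Section 5]{DOP}, \cite[Section 3]{MRW}.
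\begin{itemize}
\item $\min_b|\sigma^n(b)|\to\infty$, and a single letter $b$ suffices to generate $\mathcal L(\sigma)$.
\item $(X_\sigma,S)$ is minimal and $\sigma(X_\sigma)\subset X_\sigma$.
\item For each $n$, every $z\in X_\sigma$ can be written $z=S^j\sigma^n(x)$ with $x\in X_\sigma$.
\end{itemize}
Hence the letters of any $z\in X_\sigma$ are dense in $K$, and every letter occurs in some point of $X_\sigma$. In particular, a primitive substitution on an infinite alphabet is aperiodic.

\subsection{Observations about recognizability}

Until the end of Section \ref{sec:positive}, $\sigma$ is primitive and aperiodic. For $n\ge0$ let
$$X_n=\{(x,j):x\in X_\sigma,\ 0\le j<|\sigma^n(x_0)|\}.$$
This tower is a minimal Cantor system for the map which increases $j$ by one and sends the top point over $x$ to $(Sx,0)$. We identify $X_0$ with $X_\sigma$.
Given $(x,j)\in X_{n+1}$, there is a unique way to write
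\begin{equation}\label{eq:pn}
j=|\sigma^n(\sigma(x)[0,i))|+j',\qquad 0\le i<|\sigma(x_0)|,\quad 0\le j'<|\sigma^n(\sigma(x)_i)|.
\end{equation}
Setting $p_n(x,j)=(S^i\sigma(x),j')$ defines a factor map $p_n:X_{n+1}\to X_n$, and we have $p_0\cdots p_{n-1}(x,j)=S^j\sigma^n(x)$.

\begin{definition}
A \emph{representation} of $z\in X_\sigma$ is an element of $p_0^{-1}(z)$, that is, a pair $(x,i)\in X_1$ with $z=S^i\sigma(x)$. The substitution is \emph{recognizable at $z$} if $z$ has only one representation. It is \emph{recognizable} if this holds for every $z$, and \emph{almost recognizable} if it holds for some $z$.
\end{definition}

This is the notion of recognizability of \cite{DOP}, in the terminology of \cite{BSTY,BPR}. By Lemma \ref{lem:a11}, an almost recognizable substitution is recognizable on a dense $G_\delta$ set.

\begin{proposition}\label{prop:conseq}
Suppose that $\sigma$ is almost recognizable.
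\begin{enumerate}
\item If $\sigma$ is one-to-one on $X_\sigma$ or on $\mathcal L(\sigma)$, then it is recognizable.
\item $(X_\sigma,S)$ is an almost one-to-one factor of a self-induced minimal Cantor system.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $V$ be the set of points whose representations $(x,i)$ all have $i=0$. It is open, and nonempty by Lemma \ref{lem:a11}(3). The number of representations is constant along orbits, so it suffices to consider $z\in V$. Let $z=\sigma(x)=\sigma(x')$ with $x,x'\in X_\sigma$. If $\sigma$ is one-to-one on $X_\sigma$ we are done.

Suppose that it is one-to-one on $\mathcal L(\sigma)$. There are arbitrarily large $n$ with $S^nz\in V$. For such $n$, the word $z[0,n)$ is the image of a prefix of $x[0,\infty)$ and of a prefix of $x'[0,\infty)$, so these prefixes are equal. The negative coordinates are treated in the same way, and $x=x'$.

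(2) The inverse limit $\widehat X$ of the systems $(X_n,p_n)$ is a minimal Cantor system. The fibre of $p_n$ over $(z,j')$ is in bijection with $p_0^{-1}(z)$, so each $p_n$ is almost one-to-one. Property (3) of Lemma \ref{lem:a11} is stable under composition, and each nonempty open subset of $\widehat X$ contains the preimage of a nonempty open subset of some $X_n$. Hence $\widehat X\to X_\sigma$ is almost one-to-one.

Let $U\subset\widehat X$ and $U_{n+1}\subset X_{n+1}$ be the preimages of $X_\sigma\times\{0\}$, a proper clopen subset of $X_1$. The map
$$\varphi_n(x,l)=\bigl(x,\,|\sigma(\sigma^n(x)[0,l))|\bigr)$$
is a conjugacy from $X_n$ to the system induced on $U_{n+1}$, and $p_{n+1}\varphi_{n+1}=\varphi_np_n$ by \eqref{eq:pn}. In the limit we get a conjugacy from $\widehat X$ to the system induced on $U$.
\end{proof}

The next lemma is a restatement of Lemma \ref{lem:a11}(2) for $p_0$.

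\begin{lemma}\label{lem:apart}
If $\sigma$ is not almost recognizable, there are $R\ge0$ and $\delta>0$ such that each $z\in X_\sigma$ has two representations $(x,i)$, $(x',i')$ which are \emph{apart}, in the sense that
$$i\ne i'\qquad\text{or}\qquad\max_{|j|\le R}d(x_j,x'_j)\ge\delta .$$
\end{lemma}

We also need a substitute for Moss\'e's bound on powers \cite{M1}. It relies on the theorem of Fine and Wilf \cite{FW}: a word with periods $l,l'$ and length at least $l+l'$ has period $\gcd(l,l')$.

\begin{lemma}\label{lem:period}
Suppose that the letter $b$ occurs in $\sigma^N(b)$, where $N\ge1$, and set $C=L^N+1$. Then, for every $n$, two distinct occurrences of $\sigma^n(b)$ in a sequence are more than $|\sigma^n(b)|/C$ apart.
\end{lemma}

\begin{proof}
Let $w=\sigma^n(b)$ and let $v$ be the shortest word such that $w$ is a prefix of $v^\infty$. If the conclusion fails then $C|v|\le|w|$. The word $w$ occurs in $\sigma^N(w)$, which is a prefix of $\sigma^N(v)^\infty$. So $w$ also has the period $|\sigma^N(v)|\le L^N|v|$, and $|v|$ divides $|\sigma^N(v)|$ by the theorem of Fine and Wilf.

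The prefix of $w$ of length $|\sigma^N(v)|$ is thus both a power of $v$ and a cyclic permutation of $\sigma^N(v)$. It follows that $\sigma^N$ maps subwords of $v^\infty$ to subwords of $v^\infty$. Hence all the words $\sigma^{n+jN}(b)$ are subwords of $v^\infty$. Their lengths are unbounded, so the periodic sequence $\cdots vvv\cdots$ belongs to $X_\sigma$, a contradiction.
\end{proof}

\section{Countable and low distortion cases}\label{sec:positive}

\subsection{Countable alphabets}

No assumption on the growth of words or on invariant measures is made here.

\begin{theorem}\label{th:countable}
A primitive aperiodic substitution on a countable alphabet space is almost recognizable.
\end{theorem}

\begin{proof}
Suppose not, and let $R,\delta$ be given by Lemma \ref{lem:apart}.

\medskip
\textbf{A stationary measure.}
A \emph{tree} is a family $(x^w,i^w)_w$ of elements of $X_1$, indexed by the finite words $w$ over $\{0,1\}$, with the following property: for every $w$, the pairs $(x^{w0},i^{w0})$ and $(x^{w1},i^{w1})$ are representations of $x^w$ and are apart. We write $\varnothing$ for the empty word. The set $\Theta$ of trees is nonempty by Lemma \ref{lem:apart}, and it is compact in the product topology.

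For $e\in\{0,1\}$, let $\tau_e:\Theta\to\Theta$ send a tree to its subtree $(x^{ew},i^{ew})_w$. The continuous affine map $m\mapsto\frac12(\tau_0m+\tau_1m)$ on the probability measures of $\Theta$ has a fixed point $m$, for instance a limit point of Ces\`aro averages.

Since $K^{2R+1}$ is countable, there is a word $v=v_{-R}\cdots v_R$ such that
$\alpha=m\{x^\varnothing[-R,R]=v\}$ is positive.
Call a vertex $w$ of a tree \emph{good} if $x^w[-R,R]=v$. Iterating the fixed point equation gives
\begin{equation}\label{eq:stat}
\sum_{|w|=n}m\{w\text{ is good}\}=2^n\alpha\qquad(n\ge0).
\end{equation}

\medskip
\textbf{The letter $b=v_0$ occurs in one of its images.}
Let $M>1/\alpha$ be an integer. Choose a tree according to $m$ and, independently, a uniformly distributed word of $\{0,1\}^M$. By \eqref{eq:stat}, the expected number of good nonempty prefixes of this word is $M\alpha>1$. So some tree has two good vertices on the same branch. As $x^w_0$ is always a letter of $\sigma(x^{we}_0)$, the letter $b$ occurs in $\sigma^N(b)$ for some $N\ge1$. Let $C$ be the constant of Lemma \ref{lem:period}.

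\medskip
\textbf{Good vertices give distinct occurrences.}
In a given tree, set $j(\varnothing)=0$ and
$$j(we)=\bigl|\sigma^{|w|}\bigl(\sigma(x^{we})[0,i^{we})\bigr)\bigr|+j(w).$$
Then $(x^w,j(w))\in X_{|w|}$ and $p_{|w|}(x^{we},j(we))=(x^w,j(w))$. Therefore
\begin{equation}\label{eq:root}
x^\varnothing=S^{j(w)}\sigma^{|w|}(x^w).
\end{equation}
Call $(|w|,\,x^w[-R,R],\,j(w))$ the \emph{type} of $w$. By the uniqueness in \eqref{eq:pn}, the type of $we$ determines $i^{we}$ and $j(w)$. It also determines $x^w[-R,R]$, because images of letters are nonempty. So it determines the type of $w$. Moreover $w0$ and $w1$ have different types, since the corresponding representations are apart. By induction on the length, distinct vertices have distinct types. In particular $j$ is one-to-one on the good vertices of a given length.

\medskip
\textbf{Conclusion.}
By \eqref{eq:stat}, for each $n$ some tree has at least $2^n\alpha$ good vertices of length $n$. By \eqref{eq:root}, the word $\sigma^n(b)$ then occurs in $x^\varnothing$ at no fewer than $2^n\alpha$ distinct positions $-j(w)$, all in $(-|\sigma^n(b)|,0]$. Lemma \ref{lem:period} allows at most $C$ such positions. This is absurd for large $n$.
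\end{proof}

\subsection{Alphabets with an isolated point}

The \emph{distortion} of $\sigma^n$ is
$$D_n=\max_{b,c\in K}\frac{|\sigma^n(b)|}{|\sigma^n(c)|}.$$
It equals $1$ for substitutions of constant length. When $K$ has an isolated point, several conditions equivalent to $\sup_nD_n<\infty$ are given in \cite{W2}.

\begin{theorem}\label{th:isolated}
Let $\sigma$ be a primitive aperiodic substitution on an alphabet space with an isolated point. If $\liminf_nD_n/n=0$, then $\sigma$ is almost recognizable.
\end{theorem}

\begin{proof}
Let $a$ be isolated. By primitivity there is $N\ge1$ such that $a$ occurs in every word $\sigma^N(b)$. So Lemma \ref{lem:period} applies to $a$, with a constant $C$, and $a$ occurs among any $M=2L^N$ consecutive letters of a point of $X_\sigma$.
Suppose that $\sigma$ is not almost recognizable. Take $R$ from Lemma \ref{lem:apart}, and $n_0$ such that $|\sigma^l(a)|>2R$ for $l\ge n_0$.

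\medskip
\textbf{Removing one occurrence.}
Let $l\ge n_0$ and suppose that $\sigma^{l+1}(a)$ occurs in $y\in X_\sigma$ at position $s$. We claim that $y$ is a shift of $\sigma(y')$, with $y'\in X_\sigma$, in such a way that this occurrence is not the image of an occurrence of $\sigma^l(a)$ in $y'$.

Indeed, let $t=|\sigma(\sigma^l(a)[0,R))|$ and let $(x,i)$ be a representation of $S^{s+t}y$. If our occurrence is the image of an occurrence of $\sigma^l(a)$ in $x$, then $i=0$ and $x[-R,R]$ is a prefix of $\sigma^l(a)$. This cannot hold for two representations which are apart, and the claim follows.

\medskip
\textbf{Removing all occurrences from an interval.}
Fix $z\in X_\sigma$ and $n$ with $CMD_n+1\le n-n_0$. Let $I=[0,M\max_b|\sigma^n(b)|)$. To a decomposition $z=S^j\sigma^k(y)$, with $0\le k\le n$ and $y\in X_\sigma$, attach the set $O$ of positions in $I$ at which the $\sigma^k$-image of an occurrence of $\sigma^{n-k}(a)$ in $y$ begins. For $k=0$, Lemma \ref{lem:period} gives $\#O\le CMD_n+1$.

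Desubstituting $y$ once more can only shrink $O$. By the claim, as long as $k<n-n_0$ we can do this so as to remove any prescribed element of $O$. We therefore reach a decomposition $z=S^j\sigma^n(y)$ with $O=\emptyset$. But at least $M$ consecutive words $\sigma^n(y_i)$ begin in $I$, and one of these letters $y_i$ is $a$. This is a contradiction.
\end{proof}

\section{Primitive examples that are not self-induced}\label{sec:notSI}

\subsection{An odometer}

On the Cantor set, even injectivity and constant length are not enough.

\begin{proposition}\label{prop:odometer}
The Cantor set carries a primitive aperiodic substitution of constant length $2$, one-to-one on letters, which is recognizable at no point and whose subshift is not self-induced.
\end{proposition}

\begin{proof}
Let $K=\prod_p\Z/p\Z$, the product being over the odd primes, and let $\sigma(k)$ be the two-letter word $(2k)(2k+1)$. Multiplication by $2$ is a bijection of $K$, so $\sigma$ is one-to-one on letters. We have
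$$\sigma^n(k)=(2^nk)(2^nk+1)\cdots(2^nk+2^n-1).$$
Since the odometer $k\mapsto k+1$ is minimal, $\sigma$ is primitive and $X_\sigma=\{(k+n)_{n\in\Z}:k\in K\}$ is conjugate to this odometer. For each $i\in\{0,1\}$, the point $(k+n)_n$ has a representation $(x,i)$ with $x_0=(k-i)/2$. Finally, an odometer is self-induced only if it has a $p$-adic odometer as a factor \cite[Section 3.1]{DOP}, and this one has none.
\end{proof}

\subsection{A criterion}

Let $q$ be a prime, and let $\sigma(k)=f_0(k)\cdots f_{q-1}(k)$ with continuous maps $f_i:K\to K$. For a $q$-adic integer $t=\sum_nt_nq^n\in\Z_q$, with digits in $E=\{0,\dots,q-1\}$, set
$$K(t)=\bigcap_{n\ge0}f_{t_0}\circ f_{t_1}\circ\cdots\circ f_{t_n}(K).$$

\begin{proposition}\label{prop:criterion}
Suppose that $K$ is infinite, that $\sigma$ is primitive, and that
\begin{itemize}
\item[(a)] $K(t)$ is a singleton $\{F(t)\}$ for every $t\in\Z_q\setminus E$;
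\item[(b)] $f_0$ is not one-to-one on $K(0)$.
\end{itemize}
Then $(X_\sigma,S)$ is not self-induced.
\end{proposition}

\begin{proof}
Write $X=X_\sigma$. We show that a self-induction would be a power of $\sigma$ up to a displacement along orbits, which (b) forbids.

\medskip
\textbf{The odometer factor.}
The set $\{(t,k):k\in K(t)\}$ is closed, so $F$ is continuous on $\Z_q\setminus E$. Call $t$ a \emph{phase} of $x\in X$ if $x_n\in K(t+n)$ for all $n\in\Z$. If $x\in S^{j_m}\sigma^m(X)$ for each $m$, then any limit point of $(j_m)$ in $\Z_q$ is a phase of $x$.

Suppose that $t$ and $t+s$ are phases of $x$, with $s\ne0$. Then $F(u)=F(u+s)$ for all but finitely many $u\in t+\Z$, hence by continuity whenever $u,u+s\notin E$. So for $u$ outside the countable set $E+s\Z$, the map $F$ is constant on $u+s\Z$, and therefore on $(u+s\Z_q)\setminus E$. Finitely many of these balls cover $\Z_q$. Thus $x$ has finitely many distinct letters, which is impossible since they are dense in $K$.

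So each $x$ has a unique phase $\pi(x)$. The map $\pi:X\to\Z_q$ has a closed graph, hence is continuous, and
$$\pi(Sx)=\pi(x)+1,\qquad\pi(\sigma(x))=q\,\pi(x).$$
It is onto, and its fibre over any $t\notin\Z$ is a singleton. The points of $Y=\pi^{-1}(0)$ agree at all coordinates outside $E$. Hence the diameter of $S^nY=\pi^{-1}(n)$ tends to $0$ as $|n|\to\infty$. In particular, a locally constant function on $X$ is constant on all but finitely many fibres of $\pi$.

\medskip
\textbf{No power of $\sigma$ is one-to-one on $Y$.}
Let $k\in K(0)$. For each $n$, some point of $\sigma^n(X)$ has the letter $k$ at position $0$, so in the limit some point of $Y$ does. By (b) there are $y\ne y'$ in $Y$ with $f_0(y_0)=f_0(y'_0)$. The points $\sigma^2(y)$ and $\sigma^2(y')$ lie in $Y$ and agree on $E$, so they are equal. Since $\sigma(Y)\subset Y$, the map $\sigma$ is not one-to-one on $Y$, and neither is $\sigma^l$ for any $l\ge1$.

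\medskip
\textbf{Straightening a self-induction.}
Suppose that $\varphi$ is a conjugacy from $(X,S)$ to $(U,S_U)$, with $U\ne X$ clopen. Then $\varphi(Sx)=S^{c(x)}\varphi(x)$, where $c\ge1$ is locally constant and not identically $1$. Let $\psi=\pi\circ\varphi$. Fix $y_*\in Y$ and set
$$e_n(y)=\psi(S^ny)-\psi(S^ny_*)\qquad(y\in Y).$$
The function $e_{n+1}(y)-e_n(y)=c(S^ny)-c(S^ny_*)$ is locally constant, integer valued, and zero for large $|n|$. Also $e_n\to0$ as $|n|\to\infty$. Hence $e_n=0$ for large $|n|$, and every $e_n$ is locally constant and integer valued.

For each $n$ with $e_n\ne0$, extend the function $S^ny\mapsto e_n(y)$ to a locally constant function $X\to\Z$. Multiply it by the indicator function of $\pi^{-1}(B)$, where $B$ is a ball around $n$ so small that the product is constant on every fibre other than $S^nY$. Let $e$ be the sum of these finitely many products. Then $\psi-e$ is constant on every fibre of $\pi$. So the continuous map $\varphi'(x)=S^{-e(x)}\varphi(x)$ satisfies $\pi\circ\varphi'=g\circ\pi$ for a continuous map $g:\Z_q\to\Z_q$, and
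$$g(\pi(x)+1)-g(\pi(x))=c(x)+e(x)-e(Sx).$$
Thus $t\mapsto g(t+1)-g(t)$ is locally constant and integer valued, so it has a period $q^m$. Let $P$ be its sum over $q^m$ consecutive integers. Then $P/q^m$ is the average of $c$ along an orbit, so $P>q^m$ by minimality. By continuity,
$$g(q^ms)=g(0)+Ps\qquad(s\in\Z_q).$$

\medskip
\textbf{Conclusion.}
Like $\varphi$, the map $\varphi'$ sends points of distinct $S$-orbits to distinct $S$-orbits. Distinct points of $Y$ lie in distinct orbits, so $\varphi'$ is one-to-one on $Y$. As $Y$ has at least two points, $g(0)$ is an integer. Composing $\varphi'$ with a power of $S$, we may assume that $g(0)=0$.

Write $P=q^kP'$ with $P'$ prime to $q$, and take $s\in\Z_q\setminus\mathbb Q$. The images under $g$ of $q^ms$ and $q^m(s+1/P')$ are $Ps$ and $Ps+q^k$. The fibres over these images are singletons lying in the same orbit. Hence the fibres over $q^ms$ and $q^m(s+1/P')$ lie in the same orbit. So $q^m/P'$ is an integer and $P'=1$.

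Therefore $P=q^{m+l}$ with $l\ge1$. If $\pi(x)\in q^m\Z_q\setminus\mathbb Q$, then $\varphi'(x)$ and $\sigma^l(x)$ both lie over $q^l\pi(x)\notin\Z$, so they are equal. By minimality such points $x$ are dense in the clopen set $\pi^{-1}(q^m\Z_q)$, which contains $Y$. Hence $\sigma^l=\varphi'$ is one-to-one on $Y$, a contradiction.
\end{proof}

\subsection{Examples on every infinite alphabet}

We use two topological results. By the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS}, a countable compact metric space whose $\alpha$-th Cantor--Bendixson derivative has exactly $m$ points, with $\alpha\geq 1$ and $1\le m<\infty$, is a disjoint union of $m$ clopen copies of the ordinal interval $[0,\omega^\alpha]$. Every countably infinite compact metric space is of this form.
By a theorem of Banakh, Nowak and Strobin \cite{BNS}, an uncountable alphabet space $Z$ has continuous self-maps $h_1,\dots,h_s$ such that $Z=\bigcup_jh_j(Z)$ and the diameters of the sets $h_{j_1}\circ\cdots\circ h_{j_n}(Z)$ tend uniformly to $0$ as $n\to\infty$.

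\begin{theorem}\label{th:infinite}
Every infinite alphabet space $K$ carries a primitive aperiodic substitution of constant length whose subshift is not self-induced.
\end{theorem}

\begin{proof}
We construct maps satisfying the hypotheses of Proposition \ref{prop:criterion}.

\medskip
\textbf{Ladders.}
Let $Q_0,Q_1,\dots$ be nonempty countable compact metric spaces with continuous surjections $Q_{n+1}\to Q_n$. The associated \emph{ladder} $\Lambda$ is the compactification, by one point $\infty$, of the disjoint union of the $Q_n$ and of isolated points $d_0,d_1,\dots$. We define three continuous self-maps of $\Lambda$.
\begin{itemize}
\item The map $f_0$ is the given surjection on each $Q_{n+1}$, and it equals $\infty$ on $Q_0\cup\{\infty\}$. We choose $f_0(d_n)\in Q_n$ so that each point of $\bigcup_nQ_n$ lies in the $f_0$-orbit of some $d_n$. To do so, list these points as $y_0,y_1,\dots$, repetitions allowed, with $y_n\in Q_0\cup\dots\cup Q_n$, and lift $y_n$ to $Q_n$.
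\item We set $f_1(d_n)=d_{n+1}$, and $f_1=\infty$ elsewhere.
\item The map $f_2$ is constant, equal to $d_0$.
\end{itemize}
The maps $f_2$ and $f_1\circ f_0$ are constant, and $f_1^n(\Lambda)$ shrinks to $\{\infty\}$. So for any sequence $(t_n)$ in $\{0,1,2\}$ other than the zero sequence, the sets $f_{t_0}\circ\cdots\circ f_{t_n}(\Lambda)$ shrink to a point. Moreover $\bigcap_nf_0^n(\Lambda)=\{\infty\}\cup\bigcup_nQ_n$, and $f_0$ is not one-to-one on this set.

Below we find a ladder $\Lambda\subset K$ and a retraction $r:K\to\Lambda$. We extend $f_0,f_1,f_2$ to $K$ by composing with $r$, which gives (b). We then add further maps, and complete the list with constant maps equal to $d_0$ until its length is prime. The letter $d_0$ occurs in every $\sigma(k)$. So $\sigma$ is primitive as soon as the letters of the words $\sigma^n(d_0)$ are dense in $K$, and we already know that they include all of $\Lambda$.

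\medskip
\textbf{$K$ is countable.}
Then $K$ is a finite disjoint union of copies of $[0,\omega^\alpha]$, with $\alpha\ge1$. Take $Q_n=[0,\omega^{\alpha_n}]$, where $(\alpha_n)$ is nondecreasing and $\sup_n(\alpha_n+1)=\alpha$. The $\alpha$-th derivative of the ladder $\Lambda$ is $\{\infty\}$, so we may identify $\Lambda$ with one of the copies. Let $r=\infty$ on $K\setminus\Lambda$. For each other copy, add the map $h\circ r$, where $h$ is a homeomorphism from $\Lambda$ onto this copy. Primitivity follows.

All our maps are constant on $K\setminus\Lambda$, where the maps $h\circ r$ take their values. So $K(t)$ is a singleton if $t_n\ge3$ for some $n\ge1$. Otherwise, if $t\notin E$, then $(t_n)_{n\ge1}$ is a nonzero sequence in $\{0,1,2\}$, and $K(t)$ is again a singleton. This proves (a).

\medskip
\textbf{$K$ is uncountable.}
Split $K$ into two uncountable clopen sets $K_1$ and $K_2$. A convergent sequence of distinct points of $K_1$ provides a ladder $\Lambda\subset K_1$ in which each $Q_n$ is a singleton. Choose $r$ equal to $\infty$ on $K_2$. Let $h_1,\dots,h_s:K_2\to K_2$ be given by \cite{BNS}, and let $h_0:K_2\to K_1$ be a continuous surjection. Extend each $h_j$ to $K_1$ by a constant belonging to $h_j(K_2)$, and add these maps. The letters of the words $\sigma^n(d_0)$ meet $K_2$, so they are dense in $K_2$, and hence in $K_1$. Thus $\sigma$ is primitive.

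Let $t\ne0$, and suppose that none of the maps $f_{t_0}\circ\cdots\circ f_{t_n}$ is constant. If all the digits of $t$ lie in $\{0,1,2\}$, then $K(t)$ is a singleton. Otherwise some $f_{t_n}$ is one of $h_0,\dots,h_s$, which are constant on $K_1$. Then $f_{t_{n+1}}$ must be one of $h_1,\dots,h_s$, since all the other maps take their values in $K_1$. By induction the same holds for all later indices, and $K(t)$ is a singleton. This proves (a).
\end{proof}

For instance, on the alphabet $\{b_n,d_n:n\ge0\}\cup\{\infty\}$, whose only accumulation point is $\infty$, the primitive substitution
$$d_n\mapsto b_n\,d_{n+1}\,d_0,\qquad b_{n+1}\mapsto b_n\,\infty\,d_0,\qquad b_0\mapsto\infty\,\infty\,d_0,\qquad\infty\mapsto\infty\,\infty\,d_0$$
generates a system which is not self-induced.

\section{Primitive examples that are nowhere recognizable}\label{sec:nowhere}

We now show that Theorem \ref{th:countable} fails on every uncountable alphabet. When the alphabet has an isolated point, Theorem \ref{th:isolated} forces any example to have large distortion. We first work on a countable set without topology. The images of one letter $a$ will grow slowly, and they will be produced again, in many ways, by letters which grow much faster for a limited time.

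\subsection{A substitution on a countable set}

Fix a countable dense subset $\Gamma$ of a Cantor set $\mathcal C$. Its elements are called \emph{colours}.

\begin{proposition}\label{prop:discrete}
There are a countable set $A$, a letter $a\in A$, a colouring $\chi:A\to\Gamma$ and a map $\rho:A\to A^+$ of bounded length such that the words $u_n=\rho^n(a)$ have the following properties.
\begin{enumerate}
\item The word $\rho(a)$ begins with $a$, every $\rho(b)$ contains $a$, and every letter occurs in some $u_n$.
\item For each $t\ge7$, each position $\ell$ of $u_t$ and each $\gamma\in\Gamma$, some $u_n$ has a subword $w$ such that $\rho(w)=u_t$ and the letter of $w$ whose image covers $\ell$ has colour $\gamma$.
\end{enumerate}
\end{proposition}

The set $A$ will consist of letters $a=a_0,a_1,a_2,\dots$, coloured arbitrarily, and of \emph{interval letters}. All images of letters will have length at least $3$, and
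$$\rho(a_k)=a\,c_k\,a_{k+1}\,a.$$
Here $c_k=a$, except when $k$ belongs to a finite or infinite sequence of \emph{special} indices $k_1<k_2<\cdots$. Each special index $k_s$ comes with positive integers $t_s,h_s$. With the convention $k_0=h_0=0$, we require the following.
\begin{itemize}
\item[(S1)] $k_s>k_{s-1}+h_{s-1}+t_s$.
\item[(S2)] $\rho^{h_s}(c_{k_s})=u_{t_s}$. For $0\le j<h_s$, the word $\rho^j(c_{k_s})$ is a concatenation of interval letters and of words $u_i$ with $i\le t_s$.
\item[(S3)] For $0\le j<h_s$ and $n\ge0$, the word $\rho^j(c_{k_s})$ is a concatenation of words $u_i$ with $n\le i\le t_s$ and of pairwise non-adjacent words of length at most $24\cdot12^n$.
\end{itemize}

\begin{lemma}\label{lem:gaps}
Under these conditions, $u_m$ contains no letter $a_k$ with $k>m$, and $|u_m|\le6^m$. Moreover, for all $n\geq 0$, every subword of $u_m$ of length $g_n=30\cdot12^n$ contains $u_n$.
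\end{lemma}

\begin{proof}
Iterating the formula for $\rho(a_k)$ gives
$$u_m=\Bigl(\prod_{k=0}^{m-1}u_{m-1-k}\;\rho^{m-1-k}(c_k)\Bigr)\,a_m\,u_0u_1\cdots u_{m-1}.$$
If $k$ is not special, then $\rho^{m-1-k}(c_k)=u_{m-1-k}$. If $k=k_s$ and $m-1-k\ge h_s$, this word is $u_{m-1-\delta_s}$, where the integers $\delta_s=k_s+h_s-t_s$ are positive and strictly increasing by (S1). Again by (S1), at most one $s$ satisfies $k_s\le m-1<k_s+h_s$.

Hence $u_m$ is a concatenation of $a_m$, of at most four copies of each $u_i$ with $i<m$, and of at most one \emph{exceptional} word $\rho^j(c_{k_s})$, with $j<h_s$ and $t_s<m$. By (S2), the first assertion follows by induction. The exceptional word is no longer than $u_{t_s}$. So $|u_m|\le1+5\sum_{i<m}|u_i|$, and $|u_m|\le6^m$ by induction.

Fix $n$. We prove the last assertion by induction on $m$. Split the exceptional word according to (S3), and call \emph{long} the blocks $u_i$ with $n\le i<m$ in the resulting decomposition of $u_m$. A subword meeting no long block has length at most
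$$1+4\sum_{i<n}6^i+24\cdot12^n\le25\cdot12^n.$$
Consider a subword which does not contain $u_n$. If it lies inside a long block, the induction hypothesis applies. Otherwise, since long blocks begin and end with $u_n$, it meets them only at its two ends, each time in fewer than $6^n$ letters. So its length is less than $27\cdot12^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:discrete}]
List all the triples $(t,\ell,\gamma)$ with $t\ge7$, $\ell\ge0$ and $\gamma\in\Gamma$. We start with $c_k=a$ for all $k$, and at stage $s$ we create one special index to deal with the $s$-th triple $(t,\ell,\gamma)$. Lemma \ref{lem:gaps} applies to the map $\rho$ obtained before this stage. Write $u=u_t$, and replace $\ell$ by $\min(\ell,|u|-1)$.

\medskip
\textbf{The intervals.}
Since $|u|\ge3^7\ge4g_1$, there is $h\ge2$ with $4g_{h-1}\le|u|<4g_h$. We define intervals of positions of $u$, of levels $h,h-1,\dots,1$. The only interval of level $h$ is $[0,|u|)$.

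Let $j\ge1$ and let $I$ be an interval of level $j+1$, with $4g_j\le|I|<8g_{j+1}$. Cut $I$ into consecutive \emph{pieces} $J$ with $4g_j\le|J|<8g_j$. There are at most $24$ of them. Each piece $J$ begins with four consecutive subintervals of length $g_j$. By Lemma \ref{lem:gaps}, the second and the third both contain an occurrence of $u_j$. Choose one of these two occurrences which does not cover $\ell$. Its complement in $J$ consists of a left interval $J^-$ and a right interval $J^+$, with lengths in $[g_j,8g_j)$. These are the intervals of level $j$. As $g_j\ge4g_{j-1}$, the construction can be continued down to level $1$. Note that $\ell$ belongs to an interval of each level.

\medskip
\textbf{The new letters.}
Each of these intervals becomes a new letter, of colour $\gamma$. If $I$ has level $1$, we set $\rho(I)=u[I]$, which contains $a=u_0$ by Lemma \ref{lem:gaps}. If $I$ has a higher level, $\rho(I)$ is the concatenation of the words $J^-aJ^+$ over its pieces $J$, from left to right. In both cases $3\le|\rho(I)|<8g_1$.

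By induction, $\rho^j(I)=u[I]$ when $I$ has level $j$. So the letter $c$ of level $h$ satisfies $\rho^h(c)=u_t$. Any word $u_i$ occurring in $\rho^j(c)$ with $j<h$ is no longer than $u_t$, so $i\le t$. This gives (S2) for $c$, $t$ and $h$.

\medskip
\textbf{Condition (S3).}
Let $I$ have level $l>n$, so that $|I|<8g_l$. The word $\rho^n(I)$ is made of at most $8g_l/g_{l-n}=8\cdot12^n$ interval letters of level $l-n$ and, for each $i<n$, of at most $8g_l/(4g_{l-n+i})=2\cdot12^{n-i}$ words $u_i$. Therefore
\begin{equation}\label{eq:length}
|\rho^n(I)|\le8\cdot12^n+2\sum_{i<n}12^{n-i}6^i\le12\cdot12^n.
\end{equation}
Let $j<h$. If $j\le n$, then $|\rho^j(c)|\le12\cdot12^n$ and (S3) holds. If $j>n$, then $\rho^{j-n}(c)$ is a concatenation of words $u_i$ and of words $J^-aJ^+$, where $J^\pm$ have level $h-j+n>n$. Applying $\rho^n$, we see that $\rho^j(c)$ is a concatenation of words $u_i$ with $i\ge n$ and of words $\rho^n(J^\pm)$, at most two of the latter being consecutive. So (S3) follows from \eqref{eq:length}.

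\medskip
\textbf{End of the stage.}
Set $t_s=t$ and $h_s=h$, choose $k_s$ satisfying (S1), and redefine $c_{k_s}=c$. This changes only $\rho(a_{k_s})$. By Lemma \ref{lem:gaps} and (S2), the letter $a_{k_s}$ occurs neither in $u_m$ for $m<k_s$, nor in $\rho^j(c_{k_{s'}})$ for $s'\le s$ and $j<h_{s'}$. So all these words and their images are unchanged, and (S1)--(S3) hold for the new map.

Each $c_k$ is redefined at most once, so the construction has a limit $\rho$, which satisfies (1). For the triple treated at stage $s$, the word $w=\rho^{h-1}(c)$ satisfies (2).
\end{proof}

\subsection{Examples on every uncountable alphabet}

We compactify $\rho$, by a metrizable variant of the procedure of \cite[Section 3.2]{MRW}. We then move it to the given alphabet by factoring it and exchanging the factors, as in a shift equivalence.

\begin{theorem}\label{th:uncountable}
Every uncountable alphabet space $K$ carries a primitive aperiodic substitution $\sigma$ such that each point of $X_\sigma$ has infinitely many representations.
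\end{theorem}

\begin{proof}
\textbf{Compactification.}
Take $A,a,\chi,\rho$ from Proposition \ref{prop:discrete}. Consider the smallest Boolean algebra of subsets of $A$ which contains the singletons and the $\chi$-preimages of the clopen subsets of $\mathcal C$, and which is stable under the operations
$$B\mapsto\{b\in A:|\rho(b)|>i,\ \rho(b)_i\in B\}\qquad(i\ge0).$$
It is countable. So its Stone space $\overline A$ is an alphabet space, in which $A$ is a dense set of isolated points. The maps $\chi$ and $\rho$ extend to continuous maps $\overline A\to\mathcal C$ and $\overline A\to\overline A^{\,+}$, and $a$ still occurs in every $\rho(c)$.

For $b\in A$ and $i\ge0$, let $A_{b,i}$ be the clopen set of the letters $c\in\overline A$ with $\rho(c)_i=b$. It is empty for large $i$. By Proposition \ref{prop:discrete}, the compact set $\chi(\bigcup_iA_{b,i})$ contains $\Gamma$, so it equals $\mathcal C$. Hence for each $b\in A$, some $A_{b,i}$ is uncountable.

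\medskip
\textbf{Definition of $\sigma$.}
Identify $\overline A$ with a closed subset of $K$. Partition $K\setminus\overline A$ into clopen subsets $V$ of $K$ with $\operatorname{diam}V\le d(V,\overline A)$. Let $r:K\to\overline A$ be the identity on $\overline A$, and let it send each $V$ to a point of $A$ at distance at most $2d(V,\overline A)$ from $V$. Then $d(k,r(k))\le3d(k,\overline A)$, so $r$ is continuous. For $b\in\overline A\setminus A$ we have $r^{-1}(b)=\{b\}$. We let $r$ act on words letter by letter.

We define $\theta:\overline A\to K^+$ with $r\circ\theta=\rho$. On $A_{b,i}$, let $c\mapsto\theta(c)_i$ be a continuous map to $r^{-1}(b)$, chosen onto when $A_{b,i}$ is uncountable. If $\rho(c)_i\notin A$, let $\theta(c)_i=\rho(c)_i$. This coordinate is continuous at such a letter $c$ too, because any of its cluster values at $c$ lies in the singleton $r^{-1}(\rho(c)_i)$. The letters of the words $\theta(c)$ cover $r^{-1}(A)$, which is dense in $K$. We set
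$$\sigma=\theta\circ\rho\circ r,\qquad\text{so that}\qquad\sigma^n=\theta\circ\rho^{2n-1}\circ r.$$

\medskip
\textbf{$\sigma$ is primitive.}
Let $V\subset K$ be open and nonempty. By density, there is $b\in A$ such that $\theta(b)$ has a letter in $V$. If $b$ occurs in $u_m$, then it occurs in $\rho^n(c)$ for all $n>m$ and all $c\in\overline A$. So $\sigma$ is primitive, hence aperiodic. Since $\sigma^n(a)=\theta(u_{2n-1})$ and $u_t$ is a prefix of $u_{t+1}$, the language $\mathcal L(\sigma)$ is the closure of the set of subwords of the words $\theta(u_t)$.

\medskip
\textbf{Representations of every colour.}
Let $z\in X_\sigma$, $\gamma\in\Gamma$ and $n\ge1$. The word $z[-n,n]$ is within $1/n$, letter by letter, of a subword of some $\theta(u_t)$ with $t\ge7$. The centre of this subword lies in the $\theta$-image of some position $\ell$ of $u_t$. Let $w$ be given by Proposition \ref{prop:discrete}(2). It is a subword of some $u_{m+1}=r(\theta(u_m))$, so $w=r(v)$ with $v\in\mathcal L(\sigma)$. Then $\sigma(v)=\theta(u_t)$, and the letter $k$ of $v$ whose image covers the centre satisfies $\chi(r(k))=\gamma$.

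As $n\to\infty$, the number of letters of $v$ on each side of this letter tends to infinity. By compactness, $z$ has a representation $(x,i)$ with $\chi(r(x_0))=\gamma$. Distinct colours give distinct representations.
\end{proof}

\section{Self-induced systems and their alphabets}

Recall the characterization proved in \cite[Section 5]{DOP}: a minimal Cantor system is self-induced if and only if it is conjugate to $(X_\sigma,S)$ for a primitive, aperiodic and recognizable substitution $\sigma$. We can now weaken its last hypothesis.

\begin{theorem}\label{th:main}
A minimal Cantor system is self-induced if and only if it is conjugate to $(X_\sigma,S)$ for a primitive aperiodic substitution $\sigma$ which is one-to-one on $X_\sigma$ and recognizable at one point.

Moreover, let $\sigma$ be any primitive aperiodic substitution on an alphabet space $K$. Suppose that $K$ is countable, or that $K$ has an isolated point and $\liminf_nD_n/n=0$. Then:
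\begin{enumerate}
\item $\sigma$ is recognizable on a dense $G_\delta$ set, and $(X_\sigma,S)$ is an almost one-to-one factor of a self-induced minimal Cantor system;
\item $\sigma$ is recognizable if and only if it is one-to-one on $X_\sigma$;
\item if $\sigma$ is one-to-one on $X_\sigma$ or on $\mathcal L(\sigma)$, then $(X_\sigma,S)$ is self-induced.
\end{enumerate}
\end{theorem}

\begin{proof}
A recognizable substitution is one-to-one on $X_\sigma$. So all the statements follow from the characterization above, Lemma \ref{lem:a11}, Proposition \ref{prop:conseq} and Theorems \ref{th:countable} and \ref{th:isolated}.
\end{proof}

\begin{theorem}\label{th:alphabets}
Let $K$ be an alphabet space and let $\mathcal P$ be the set of primitive aperiodic substitutions on $K$.
\begin{enumerate}
\item The following are equivalent: $K$ is finite; every $\sigma\in\mathcal P$ is recognizable; every $\sigma\in\mathcal P$ generates a self-induced system.
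\item $K$ is countable if and only if every $\sigma\in\mathcal P$ is almost recognizable.
\item The following are equivalent: $K$ has an isolated point; every $\sigma\in\mathcal P$ of constant length is almost recognizable; every $\sigma\in\mathcal P$ of constant length which is one-to-one on letters generates a self-induced system.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), the first condition implies the second by Moss\'e's theorem \cite{M1,M2}, the second implies the third by \cite{DOP}, and the third implies the first by Theorem \ref{th:infinite}. Statement (2) combines Theorems \ref{th:countable} and \ref{th:uncountable}.

In (3), the first condition implies the second by Theorem \ref{th:isolated}. A substitution of constant length which is one-to-one on letters is one-to-one on $X_\sigma$, so the second implies the third by the first part of Theorem \ref{th:main}. The third implies the first by Proposition \ref{prop:odometer}.
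\end{proof}

One case is not settled here. The substitutions of Theorem \ref{th:uncountable} are not one-to-one on their subshifts. So we do not know whether statement (2) of Theorem \ref{th:main} needs a hypothesis on the distortion when $K$ is uncountable and has an isolated point.

\end{document}
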